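# A one-page proof that randomly perturbed self-similar sets contain intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekking, Simon, Székely and Szekeres proved that a randomly perturbed self-similar set on the line with similarity dimension greater than one almost surely contains an interval. We give a short, self-contained proof based on the pigeonhole principle and a union bound. It needs only one of the translations to be random, and it also works for self-affine sets in $\mathbb R^d$. With one additional lemma it gives the companion theorem on differences of independent random Cantor sets.

## 1. Introduction

### The model

Fix $L\ge2$, ratios $r_1,\dots,r_L\in(-1,1)\setminus\{0\}$, and a bounded random vector $D=(D_1,\dots,D_L)$. Its coordinates may be dependent. Attach an independent copy $D^u$ of $D$ to every finite word $u$ over $\{1,\dots,L\}$. Define random similarities by
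$$f_\emptyset(x)=x,\qquad f_{ui}(x)=f_u(r_ix+D_i^u).$$
Thus $f_u(x)=r_ux+T_u$, where $r_u$ is the product of the ratios along $u$ and $T_u$ is random.

Take $I=[-R,R]$ so large that $r_iI+D_i\subset I$ always holds, and put
$$K_n=\bigcup_{|u|=n}f_u(I),\qquad C=\bigcap_{n\ge0}K_n .$$
The compact sets $K_n$ decrease, and the *attractor* $C$ does not depend on $R$. The *similarity dimension* $s$ is defined by $\sum_i|r_i|^s=1$. So $s>1$ is equivalent to
$$\rho:=\sum_i|r_i|>1 .$$
We write $\lambda$ for Lebesgue measure.

### Previous results

The model comes from Jordan, Pollicott and Simon [7], whose results give $\lambda(C)>0$ almost surely when $s>1$ and the perturbations have bounded densities.

Dekking, Simon, Székely and Szekeres [5] work under the following hypothesis.

> **(H)** Each $D_i$ has a density that is bounded, continuous and strictly positive on a bounded open interval, and zero outside it.

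Their Main Theorem says that (H) and $s>1$ imply $\operatorname{int}C\neq\emptyset$ almost surely. Their proof passes to a homogeneous subsystem and studies a branching process with a continuum of types. It constructs a type space on which an iterate of the mean kernel is uniformly positive. It then applies Harris's Perron–Frobenius theorem and Hoeffding's inequality.

Bárány and Rams [1] found a shorter, Fourier-analytic approach. It gives the stronger conclusion that the natural measure on $C$ has a Hölder continuous density. Their proof uses the $L^2$ density from [7], Carleson's theorem, estimates of high moments, and Kolmogorov's continuity theorem. It assumes that the Fourier transform of the perturbation decays like $|\xi|^{-M}$ for a suitable $M>1$. As they note, this excludes uniform perturbations, which (H) allows, and their proof is specific to the line.

### What is new

The main contribution is the proof, in Section 2, of the following theorem.

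**Theorem 1.** *Suppose that $s>1$, and that there are a nondegenerate interval $J$ and $c_0>0$ such that*
$$\mathbb P(D_1\in A)\ge c_0\lambda(A)\quad\text{for all Borel }A\subset J. \tag{$*$}$$
*Then $C$ has nonempty interior almost surely.*

Since (H) implies $(*)$, this contains the Main Theorem of [5] at full strength, including unequal ratios, negative ratios and dependent coordinates. The translations $D_2,\dots,D_L$ may even be deterministic. The proof quotes no result from the literature. It uses no reduction to equal ratios, spectral theory, Fourier analysis or concentration inequality.

The idea is as follows. Suppose every short interval near the origin is covered with probability at least $p$. If such an interval lies well inside $k$ cylinders of level $n$, each small piece of it gets $k$ independent chances to be covered. There are $e^{O(n)}$ pieces. So the bound $p$ reproduces itself, provided that $k$-fold overlap has probability at least $2p$ and $kp$ is much larger than $n$. It does not matter how small $p$ is. Since the total length of the cylinders grows like $\rho^n$, pigeonholing supplies such a pair $(k,p)$.

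Sections 3 and 4 apply the same argument to two further statements. Neither is needed for Theorem 1.

**Theorem 2.** *In the model above, replace the $r_i$ by invertible $d\times d$ matrices $M_i$ with $\|M_i\|<1$, and let the $D_i$ be bounded random vectors in $\mathbb R^d$. Suppose that $\sum_i|\det M_i|>1$ and that the law of $D_1$ is not singular with respect to Lebesgue measure. Then almost surely $C$ is the closure of its interior.*

To my knowledge Theorem 2 is new. The threshold $1$ cannot be lowered, because $\lambda(K_n)\to0$ when $\sum_i|\det M_i|<1$. For the different model in which the same translations are used at every node, see Feng and Feng [6].

**Theorem 3.** *On the line, suppose that $s>1/2$, that $(*)$ holds, and that every $D_i$ has a bounded density. If $\widetilde C$ is an independent copy of $C$, then $C-\widetilde C$ has nonempty interior almost surely.*

Under (H), this is the Palis–Takens type theorem of [5].

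### Credit for ideas

The counting function $Z_n$ below, the computation of its integral, and the use of two nested windows appear in [5], which builds on Rams and Simon [9]. Repeated subdivision and covering is used for a related model in [2]. Lower bounds that reproduce themselves from one scale to the next are familiar from fractal percolation [3]. Step 1 below is a Doeblin-type minorization, and Step 4 is a standard zero–one argument. The new point is the pigeonhole choice of $(k,p)$ in Step 2. It lets the induction in Step 3 close with no control on the growth of a branching process.

### Conventions

A superscript $u$, as in $f^u_v$, $K^u_j$ or $C^u$, marks the object built from the subtree $(D^{uv})_v$. The subtrees at the words of length $n$ are independent copies of the whole tree. They are also independent of $\mathcal F_n=\sigma(D^u:|u|<n)$, which determines the maps $f_u$ with $|u|\le n$. Directly from the definitions,
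$$f_{uv}=f_u\circ f_v^u,\qquad f_u(K_j^u)\subset K_{|u|+j},\qquad f_u(C^u)\subset C. \tag{1}$$

For compact $Q$, the inclusion $Q\subset K_j$ is a closed condition on finitely many translations. Also, $C$ has interior exactly when it contains a nondegenerate interval with rational endpoints. So the events below are measurable.

## 2. Proof of Theorem 1

The change of coordinates $x\mapsto\alpha x+\beta$ keeps the ratios and replaces $D_i$ by $\alpha D_i+(1-r_i)\beta$. We may therefore assume that $J=[-4,4]$, and then take $R\ge2$. Fix an integer $b\ge\max_i|r_i|^{-1}$, and let
$$Z_n(x)=\#\{u:\ |u|=n,\ x\in f_u([-1,1])\}.$$

**Step 1 (smoothing).** *There are a word $w$ and $c>0$ such that*
$$\mathbb P\big(x\in f_w(A)\big)\ge c\,\lambda(A)\quad\text{for all }|x|\le2\text{ and all Borel }A\subset I .$$

Choose $m$ with $|r_1|^mR\le1$, and let $w=1\cdots1$ have length $m$. Then $f_w(y)=r_1^my+D_1^\emptyset+S$, where $S$ is independent of $D^\emptyset_1$ and is a linear combination of $m-1$ independent copies of $D_1$. By $(*)$ each copy is arbitrarily close to $0$ with positive probability, so $\mathbb P(|S|\le1)>0$.

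Now $x\in f_w(A)$ means that $D_1^\emptyset\in x-S-r_1^mA$. When $|S|\le1$, this set lies in $[-4,4]$. So $c=c_0|r_1|^m\,\mathbb P(|S|\le1)$ works.

**Step 2 (pigeonhole).** *There are integers $n,k\ge1$ and a number $p>0$ such that*
$$\mathbb P\big(Z_n(x)\ge k\big)\ge2p\ \text{ for all }|x|\le2,\qquad\text{and}\qquad b^ne^{-kp}\le\tfrac12 . \tag{2}$$

For $n>m$ and $k\ge1$, let $A_k=\{y:Z^w_{n-m}(y)\ge k\}$. This random subset of $I$ is independent of $f_w$, and $x\in f_w(A_k)$ implies $Z_n(x)\ge k$. By Step 1, for all $|x|\le2$,
$$\mathbb P\big(Z_n(x)\ge k\big)\ge c\,\mathbb E\lambda(A_k)=:2p_k .$$
Adding up the lengths of the intervals $f^w_v([-1,1])$ gives
$$\sum_{k=1}^{L^n}p_k=\frac c2\,\mathbb E\int Z^w_{n-m}(y)\,dy=c\rho^{\,n-m}.$$
Since $\sum_{k\le L^n}1/k\le1+n\log L$, some $k$ satisfies
$$kp_k\ge\frac{c\rho^{\,n-m}}{1+n\log L}.$$
As $\rho>1$, the right side exceeds $\log(2b^n)$ for large $n$. Fix such $n$ and $k$, and put $p=p_k$.

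**Step 3 (induction).** Put $\delta=b^{-n}$. Call a closed interval *short* if it lies in $[-2,2]$ and has length at most $\delta$. *For every $j\ge0$,*
$$\mathbb P(Q\subset K_{jn})\ge p\quad\text{for all short }Q. \tag{3}$$

This holds for $j=0$, because $K_0\supset[-2,2]$. Assume it for $j$. Fix a short $Q$ and a point $x\in Q$, and cut $Q$ into $b^n$ closed pieces of length at most $\delta^2$.

Condition on $\mathcal F_n$, and suppose that $Z_n(x)\ge k$. For each word $u$ counted by $Z_n(x)$, the map $f_u^{-1}$ sends $x$ into $[-1,1]$ and expands distances by a factor of at most $1/\delta$. It therefore sends $Q$ into $[-2,2]$, and sends each piece $Q'$ to a short interval.

Fix a piece $Q'$. As $u$ ranges over these words, the events $f_u^{-1}(Q')\subset K^u_{jn}$ are conditionally independent. Each has conditional probability at least $p$ by the induction hypothesis, and each implies $Q'\subset K_{(j+1)n}$ by (1). Hence the conditional probability that some piece is not contained in $K_{(j+1)n}$ is at most $b^n(1-p)^k\le b^ne^{-kp}\le\frac12$. Therefore
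$$\mathbb P\big(Q\subset K_{(j+1)n}\big)\ge\tfrac12\,\mathbb P\big(Z_n(x)\ge k\big)\ge p .$$

**Step 4 (zero–one law).** Letting $j\to\infty$ in (3) gives $\mathbb P([0,\delta]\subset C)\ge p$. So $q:=\mathbb P(\operatorname{int}C=\emptyset)<1$. If $C$ has empty interior, then by (1) so do all of the independent copies $C^1,\dots,C^L$. Thus $q\le q^L$, which forces $q=0$. ∎

## 3. Proof of Theorem 2

Suppose first that $(*)$ holds with $J$ a ball. We repeat Section 2 with each $[-t,t]$ replaced by the closed ball $B_t$ of radius $t$ about $0$. We take $\rho=\sum_i|\det M_i|$ and an integer $b\ge\max_i\|M_i^{-1}\|$. The normalization $J=B_4$ is possible because $\mathrm{Id}-M_1$ is invertible.

1. In Step 1, choose $m$ with $\|M_1\|^mR\le1$. The constant becomes $c=c_0|\det M_1|^m\,\mathbb P(|S|\le1)$.
2. In Step 2, the integral equals $\lambda(B_1)\rho^{n-m}$. So $kp$ can again be made exponentially large in $n$, and we arrange that $(db^n)^de^{-kp}\le\frac12$.
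3. In Step 3, call a nonempty compact set *short* if it lies in $B_2$ and has diameter at most $\delta=b^{-n}$. A short set lies in a cube of side $\delta$, so it is a union of at most $(db^n)^d$ compact pieces of diameter at most $\delta^2$. The induction is otherwise unchanged.
4. Step 4, applied to a ball of diameter $\delta$, gives $\operatorname{int}C\ne\emptyset$ almost surely.

Now assume only that the law of $D_1$ is not singular. Then the laws of $D_1$ and $M_1D_1$ dominate $g\,d\lambda$ and $h\,d\lambda$ respectively, for some bounded functions $g,h\ge0$ with finite positive integrals. The law of $T_{11}=D_1^\emptyset+M_1D_1^1$ therefore dominates $(g*h)\,d\lambda$. The function $g*h$ is continuous and not identically zero, so $T_{11}$ satisfies $(*)$ on some ball.

Consider the system of the $L^2$ maps $f_{ij}$. Its translation vector at a word $u$ of even length depends only on $D^u,D^{u1},\dots,D^{uL}$, so these vectors are independent and identically distributed. Its attractor is $C$, and its determinant sum is $\rho^2>1$. The first case applies, and $\operatorname{int}C\ne\emptyset$ almost surely.

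Finally, almost surely all of the countably many sets $C^u$ have interior. By (1), every cylinder $f_u(I)$ then meets $\operatorname{int}C$. Each point of $C$ lies in arbitrarily small cylinders, so $\operatorname{int}C$ is dense in $C$. ∎

## 4. Proof of Theorem 3

In the arXiv version of [5], the difference of two homogeneous attractors is treated as the attractor of a system with $L^2$ maps. In that system, the translations at the nodes $(u,v)$ and $(u,v')$ both involve $D^u$. They are not independent, so Theorem 1 does not apply directly. We recover independence by using only pairs that share no word, a device used for differences of random Cantor sets by Dekking and Simon [4].

If $s>1$, then $C$ itself has interior by Theorem 1. So assume $\frac12<s\le1$. Normalize and choose $b$ as in Section 2, and mark the objects of the second copy with tildes. By compactness, the sets $\Delta_j=K_j-\widetilde K_j$ decrease to $C-\widetilde C$.

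An *$n$-pair* is a pair $(u,v)$ of words of length $n$ with $r_u=r_v$. For an $n$-pair, put
$$F_{u,v}(y)=r_uy+T_u-\widetilde T_v .$$
Since $F_{u,v}(y-y')=f_u(y)-\widetilde f_v(y')$, we have
$$F_{u,v}\big(K^u_j-\widetilde K^v_j\big)\subset\Delta_{n+j},\qquad F_{u,v}\big(C^u-\widetilde C^v\big)\subset C-\widetilde C. \tag{4}$$

A *matching* is a set of $n$-pairs with distinct first words and distinct second words. Along a matching, the sets $K_j^u-\widetilde K_j^v$ are independent copies of $\Delta_j$, and they are independent of the first $n$ levels of both trees.

Let $Y_n(x)$ be the largest size of a matching whose pairs all satisfy $x\in F_{u,v}([-1,1])$. Then $Y_n\le L^n$, and $Y_n$ vanishes outside $I-I$.

**Lemma 4.** *There is $\gamma>1$ such that $\mathbb E\int Y_n(x)\,dx\ge\gamma^n$ for all large $n$.*

*Proof.* We first select words with a common ratio, as in Peres and Shmerkin [8]. On words of length $n$, the ratio $r_u$ takes at most $(n+1)^L$ values, and $\sum_{|u|=n}|r_u|^s=1$. So there is a set $W$ of words of length $n$ with a common ratio, of modulus $a$ say, such that
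$$\#W\ge a^{-s}(n+1)^{-L}.$$

Call $u,v\in W$ *close* if $|T_u-T_v|\le2a$. If $z$ is the longest common prefix of $u$ and $v$, then
$$\mathbb P(u,v\text{ are close})\le B\,\frac a{|r_z|}\le B\Big(\frac a{|r_z|}\Big)^s, \tag{5}$$
where $B=b\max(1,4H)$ and $H$ bounds the densities of the $D_i$. The second inequality holds because $s\le1$. The first is trivial if $|z|\ge n-1$, since then $a/|r_z|\ge1/b$. Otherwise $u$ begins with $zij$ for some letters $i,j$. The vector $D^{zi}$ then enters $T_u-T_v$ only through the term $r_{zi}D_j^{zi}$, whose density is at most $bH/|r_z|$. Conditioning on all the other vectors gives (5).

Let $N_u\ge1$ be the number of words in $W$ close to $u$. The sum of $|r_v|^s$ over all words $v$ of length $n$ beginning with $z$ equals $|r_z|^s$. So at most $(|r_z|/a)^s$ words of $W$ begin with $z$. Summing (5) over $v$, grouped by the $n+1$ prefixes of $u$, gives $\mathbb EN_u\le B(n+1)$.

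Build $U\subset W$ greedily: select a remaining word $u$ with least $N_u$, delete all words close to it, and repeat. No two distinct words of $U$ are close. The words $v$ deleted in one round satisfy $\sum 1/N_v\le1$, so $\#U\ge\sum_{v\in W}1/N_v$. By Jensen's inequality,
$$\mathbb E\,\#U\ge\frac{\#W}{B(n+1)} .$$

Build $\widetilde U\subset W$ in the same way from the second tree. For any $x$, the pairs $(u,v)\in U\times\widetilde U$ with $|T_u-\widetilde T_v-x|\le a$ form a matching. Indeed, if two such pairs had the same word in one coordinate, their words in the other coordinate would be close. Integrating in $x$ and using the independence of $U$ and $\widetilde U$,
$$\mathbb E\int Y_n(x)\,dx\ge2a\,(\mathbb E\,\#U)^2\ge\frac{2a^{1-2s}}{B^2(n+1)^{2L+2}} .$$
This grows exponentially, because $a\le(\max_i|r_i|)^n$ and $s>\frac12$. ∎

We now run the four steps of Section 2.

1. Let $w=1\cdots1$ have length $m$, where $2R|r_1|^m\le1$. Then $F_{w,w}(y)=r_1^my+D_1^\emptyset+(S-\widetilde T_w)$. The last term is independent of $D_1^\emptyset$ and lies in $[-1,1]$ with positive probability. As before, there is $c>0$ such that $\mathbb P(x\in F_{w,w}(A))\ge c\lambda(A)$ for all $|x|\le2$ and Borel $A\subset I-I$.

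2. Let $A_k=\{Y^w_{n-m}\ge k\}$, built from the subtrees at $w$ of both trees. Prefixing $w$ to all words of a matching gives a matching, so $x\in F_{w,w}(A_k)$ implies $Y_n(x)\ge k$. By Lemma 4, the numbers $p_k=\frac c2\mathbb E\lambda(A_k)$ satisfy $\sum_{k\le L^n}p_k\ge\frac c2\gamma^{n-m}$ for large $n$. The same pigeonhole argument gives (2) with $Y_n$ in place of $Z_n$.

3. Let $Q$ be short and $x\in Q$. Condition on the first $n$ levels of both trees. If $Y_n(x)\ge k$, fix a matching that witnesses this. Its maps $F_{u,v}^{-1}$ send each of the $b^n$ pieces of $Q$ to a short interval. By (4) and independence along the matching, each piece has at least $k$ independent chances to be covered. The same induction gives $\mathbb P(Q\subset\Delta_{jn})\ge p$ for all $j$ and all short $Q$.

4. Hence $q=\mathbb P(\operatorname{int}(C-\widetilde C)=\emptyset)<1$. Applying (4) to the matching $\{(i,i):1\le i\le L\}$ gives $q\le q^L$, so $q=0$. ∎

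## References

[1] B. Bárány and M. Rams, *Smoothness of random self-similar measures on the line and the existence of interior points*, arXiv:2412.06008.

[2] I. Benjamini, O. Gurel-Gurevich and B. Solomyak, *Branching random walk with exponentially decreasing steps, and stochastically self-similar measures*, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0608271.

[3] J. T. Chayes, L. Chayes and R. Durrett, *Connectivity properties of Mandelbrot's percolation process*, Probab. Theory Related Fields 77 (1988), 307–324.

[4] M. Dekking and K. Simon, *On the size of the algebraic difference of two random Cantor sets*, Random Structures Algorithms 32 (2008), 205–222.

[5] M. Dekking, K. Simon, B. Székely and N. Szekeres, *The interior of randomly perturbed self-similar sets on the line*, Adv. Math. 448 (2024), 109724; arXiv:2305.00246.

[6] D.-J. Feng and Z. Feng, *Typical self-affine sets with non-empty interior*, arXiv:2209.09126.

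[7] T. Jordan, M. Pollicott and K. Simon, *Hausdorff dimension for randomly perturbed self affine attractors*, Comm. Math. Phys. 270 (2007), 519–544.

[8] Y. Peres and P. Shmerkin, *Resonance between Cantor sets*, Ergodic Theory Dynam. Systems 29 (2009), 201–221.

[9] M. Rams and K. Simon, *The dimension of projections of fractal percolations*, J. Stat. Phys. 154 (2014), 633–655.
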